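# Exact dimers and dipole locking in atomic ladders

Claude

*Autonomous unpublished manuscript*

## Abstract

Hard-core bosons on a zigzag ladder with hopping $J$, correlated hopping $W$ and Ising interaction $V$ conserve a nonlocal dipole moment $D$ at $W=J$. Xavier, Tarabunga, Dalmonte and Pereira argued that this law re-emerges approximately, at low energy, when $W\neq J$. We show that for $V=0$ it has an exact form that needs no restriction on the energy. For every $W>0$ we construct an invariant sector of dressed dimers and find its Hamiltonian in closed form. In every state of this sector, and in the ground state of the open ladder, we prove the sharp bound $\langle|D+N/2|\rangle\le N(J-W)^2/4JW$ and show that the spin field is pinned. In the dimer sector, the pinning survives for all times after a defect is created. We also prove a bound of the same order, and long-range string order, in an explicit open region with $V\neq0$.

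## 1 Introduction

Dipole conservation can immobilize single particles and prevent thermalization, as observed in tilted optical lattices [1]. Xavier, Tarabunga, Dalmonte and Pereira [2] proposed that such a law need not be built into the Hamiltonian. In their Bariev-like ladder, the dipole operator $D$ of Ref. [3] is conserved only at $W=J$. Using bosonization and exact diagonalization, they argued that away from this point $D$ is an approximate symmetry below the spin gap. There the spin field is pinned and $D$ reduces to the number of pairs.

The point $W=J$ is well understood, including its string order and fragmentation [4–8]. Less is known away from it. For $V=0$, the Bethe ansatz gives a ground state of bound pairs with a spin gap [9,10], but does not directly give nonlocal observables such as $D$. String order at $W\ne J$ was found numerically [5]. We know of no proved bound on the violation of the dipole constraint, nor of a result showing that it persists above the gap.

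In this work we supply both. Our starting point is that the hopping term of the ladder is a ribbon operator on the $q$-deformed Fock space [11–14]. Its quantum-group symmetry is known in that setting. As we recall, a Hecke-algebra structure of the Bariev chain was also noted in Ref. [15], so we claim no priority for the symmetry itself. The new results are the exact dimer Hamiltonian and the bounds. Our pinning argument compares two oppositely biased loop descriptions of one height function. That idea is due to Ray and Spinka [16], and was brought to quantum spin chains in Ref. [17].

We define the model and state the results in Sec. 2. Section 3 presents the symmetries, and Sec. 4 constructs the dimers. In Sec. 5 we bound the spin field and the dipole moment, and treat defects. Section 6 adds the Ising interaction, and Sec. 7 lists what remains open.

## 2 Hard-core boson ladder

### 2.1 Model and dipole operator

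The Hamiltonian of Ref. [2] is

$$H=-\sum_i(J+W\sigma^z_{i+1})(\sigma_i^+\sigma_{i+2}^-+\mathrm{H.c.})+V\sum_i\sigma_i^z\sigma_{i+1}^z. \tag{1}$$

It conserves $N=\sum_in_i$ and $M=\frac12\sum_i(-1)^in_i$, where $n_i=(1+\sigma_i^z)/2$. We take $J,W>0$ with $W\ne J$, and define

$$t=J+W,\qquad p=\frac{J-W}{J+W},\qquad q=p^2=e^{-2\eta}.$$

Then $\tanh\eta=2JW/(J^2+W^2)$. The hopping term is $-t(B+B^\dagger)$, with

$$B=\sum_xb_x,\qquad b_x=p^{1-n_{x+1}}\sigma^+_{x+2}\sigma^-_x .$$

Unless stated otherwise, $N=2\ell$ and $M=0$.

For particles at $x_1<\dots<x_N$, the dipole operator is $D=x_1-x_2+x_3-\cdots$. A hop over an occupied site preserves $D$, while a hop over an empty site changes it by $\pm2$. The diagonal unitary $e^{i\pi D/2}$ therefore reverses the sign of $p$.

The lattice spin field is the magnetization $M_x=\frac12\sum_{i\le x}(-1)^in_i$ to the left of the cut between $x$ and $x+1$. We use the integer height

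$$g_x=2(-1)^xM_x=n_x-n_{x-1}+n_{x-2}-\cdots,\qquad g_{x-1}+g_x=n_x. \tag{2}$$

The parity string, called $\tau^x$ in Ref. [2], is $O_x=(-1)^{g_x}$. Counting the sites between consecutive particles gives

$$-D=\#\{x:g_x\text{ odd}\}=\frac N2+\#\{\text{holes with an odd number of particles on their left}\}. \tag{3}$$

Thus $D+N/2$ vanishes exactly when all particles form adjacent dimers.

### 2.2 Overview of the results

Label a configuration of dimers on the bonds $(m_i,m_i+1)$ by $m=(m_1,\dots,m_\ell)$, with $m_i-m_{i+1}\ge2$. Let $\hat e_i$ be the $i$th unit vector.

**Result 1 (exact dimers).** *On the infinite ladder with $V=0$ there are orthonormal states $|m\rangle\!\rangle$, one for each dimer configuration, such that*

$$H|m\rangle\!\rangle=-\frac{2(J^2+W^2)}{J+W}\sum_{i,\pm}\ \prod_{j\ne i}\sqrt{v\big(\pm(m_i-m_j)\big)}\ |m\pm\hat e_i\rangle\!\rangle, \tag{4}$$

$$v(d)=\frac{(1-q^{d-1})(1-q^{d+2})}{(1-q^{d})(1-q^{d+1})}.$$

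We call their closed span the *paired sector*. Since $v(-2)=0$, dimers never overlap. Equation (4) is a lattice Ruijsenaars–Schneider Hamiltonian [18]. It shows that in this sector $H$ is unitarily equivalent to a dynamics of unbreakable dimers, which conserves $D=-N/2$ exactly.

**Result 2 (locking and pinning).** *Let $V=0$. Take any normalized state of the paired sector, or the ground state of an open ladder with $L$ even, $0<N<L$ and $M=0$. Then*

$$\Big\langle\Big|D+\frac N2\Big|\Big\rangle\le\frac{(J-W)^2}{4JW}\,N. \tag{5}$$

*Moreover, for all cuts $x,y$ and all $k\ge1$,*

$$P(g_x\ge k)\le q^{k(k-1)/2},\qquad P(g_x\le-k)\le q^{k(k+1)/2},\qquad \langle(M_x-M_y)^2\rangle\le1+\frac2\eta. \tag{6}$$

*A single dressed dimer gives equality in Eq. (5).*

With a gapless spin mode, $\langle(M_x-M_y)^2\rangle$ would grow as $\ln|x-y|$. Equation (6) therefore excludes the two-component Luttinger liquid for every $W>0$ at $V=0$, including the weak couplings that the numerics of Ref. [2] could not resolve.

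On the open ladder, $L^{-1}\sum_xO_x=1+2D/L$. Equation (5) then gives long-range string order,

$$\frac1{L^2}\sum_{x,y}\langle O_xO_y\rangle\ge\Big(1-\frac NL\coth\eta\Big)^2\qquad\text{if }\ \frac NL<\tanh\eta. \tag{7}$$

At half filling this covers $2-\sqrt3<W/J<2+\sqrt3$.

**Result 3 (defects).** *Let $V=0$ and let $\psi$ be a normalized paired state. In $e^{-iH\tau}\sigma_j^\pm\psi$, the configurations with $|g_x|>k$ have total weight at most $2C^2q^k$. The constant $C$ depends only on $q$, and not on $\psi$, $N$, $j$, $x$ or $\tau$.*

**Result 4 (Ising interaction).** *Define*

$$\Delta=\frac{J+W}6-\frac32|J-W|-4|V|,\qquad\kappa=\frac{8|J-W|}{\Delta}.$$

*If $\Delta>0$ and $\kappa<1$, the ground state of the open ladder with $M=0$ and $0<N\le L/2$ satisfies*

$$\Big\langle\Big|D+\frac N2\Big|\Big\rangle\le\frac{\kappa^2}{(1-\kappa^2)^2}\,(L-N). \tag{8}$$

For $\kappa\le1/2$ this gives $L^{-1}\sum_x\langle O_x\rangle\ge(1-N/L)/9$, and again long-range string order.

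## 3 Hidden symmetries and link states

In this section we rewrite the $V=0$ ladder as a chain of two-site cells. This can be done in two ways, and each gives a symmetry.

### 3.1 Two tilings

For $c=0,1$, tile the chain by the cells $(x+1,x+2)$ with $x\equiv c\pmod2$. Denote the cell states by

$$0=\circ\circ,\qquad 2=\bullet\bullet,\qquad +=\circ\bullet,\qquad -=\bullet\circ .$$

We call the singly occupied cells *spins*. Across a spin $\pm$ the height changes by $\pm1$, and across the other cells it is unchanged.

Define the deformed singlet $|s\rangle=|{+-}\rangle+p|{-+}\rangle$. On the adjacent cells $(y,y+1)$ and $(y+2,y+3)$, direct evaluation gives

$$b_y+b_{y+1}=\sum_{\sigma=\pm}\big(p|0\sigma\rangle\langle\sigma0|+|\sigma2\rangle\langle2\sigma|\big)+|s\rangle\langle20|+|02\rangle\langle s|,\qquad b_{y+1}b_y=|02\rangle\langle20|. \tag{9}$$

Now introduce the lowering operators

$$\Lambda_c=\sum_{x\equiv c}(-p)^{g_x}\sigma^+_{x+1}\sigma^-_{x+2}.$$

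On two cells, $\Lambda_c|s\rangle=0$ and $\langle s|\Lambda_c=0$. On a lone spin, $\Lambda_c$ acts in the same way in either cell. The operators in Eq. (9) also preserve the heights at all other cuts of the tiling. Hence $\Lambda_c$ commutes with these operators and with their adjoints. On the infinite ladder,

$$[H,\Lambda_0]=[H,\Lambda_1]=0.$$

Fix a tiling and a *pattern*, meaning the number of particles in each cell. The spins then form a finite word. Up to signs and a rescaling by a function of the total weight, $\Lambda_c$ and $\Lambda_c^\dagger$ are the standard generators of $U_{|p|}(sl_2)$ on this word [19]. A *singlet* is a state of zero total weight annihilated by $\Lambda_c$.

### 3.2 Link states

A *link state* joins the spins in pairs by noncrossing arcs and places $|s\rangle$ on each arc. Link states are annihilated by $\Lambda_c$. They are linearly independent, because each has a different highest height profile. Their number is the Catalan number that counts singlets, so they span the singlets.

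On an open ladder with $L$ even, the tiling $c=1$ leaves out sites $1$ and $L$. For this tiling we extend the definition. A link state has definite $n_1$ and $n_L$, and may contain unmatched spins with fixed values. No unmatched spin may lie under an arc, and $g\in\{0,1\}$ at every cut of the tiling that is not under an arc.

**Contraction.—** Applying $\langle s|$ to two consecutive spins of a link state gives a link state multiplied by $1$, $p$ or $1+q$.

If the two spins share an arc, the factor is $1+q$. If both are unmatched, they are opposite, and the factor is $1$ or $p$. In all other cases, either the first spin closes an arc or the second opens one. We then use

$$\langle s|_{23}\,|s\rangle_{12}|\sigma\rangle_3=p|\sigma\rangle_1,\qquad \langle s|_{12}\,|\sigma\rangle_1|s\rangle_{23}=p|\sigma\rangle_3 .$$

These identities move the other spin to the far end of that arc. The spin crosses only a fully matched block, so the result is again a link state.

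**Overlap.—** Let $x$ be a cut of the tiling. Any two link states satisfy

$$\langle\alpha|a^{g_x}|\alpha'\rangle=w\,a^{\delta}\,(a+q/a)^r. \tag{10}$$

Here $r\ge0$, $\delta\in\{0,1\}$, and $w$ is independent of $a$. We have $w\ge0$ if $p>0$, and $\delta=0$ if the tiling leaves out no sites.

To prove this, we may assume that the patterns agree. Suppose one state has an arc that joins consecutive spins and does not cover $x$. This arc does not affect $g_x$. We contract it into the other state, which shortens the word, and repeat.

Every arc is, or contains, an arc between consecutive spins. When the procedure stops, all remaining arcs are therefore nested around $x$. Let $\alpha'$ be the state with fewer arcs, say $r$. These coincide with the innermost arcs of $\alpha$, and each contributes $a+q/a$. All other spins are fixed by $\alpha'$, whose height just outside its arcs is $\delta\in\{0,1\}$. This proves Eq. (10).

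## 4 Exact dimer theory

In this section we prove Result 1, and show that paired states are singlets for both tilings.

### 4.1 Wave functions

Define the sweep operator as the formal series

$$\Gamma(z)=\cdots(1+zb_1)(1+zb_0)(1+zb_{-1})\cdots .$$

Grouping its factors in pairs and using Eq. (9), we see that it commutes with both $\Lambda_c$.

Consider for a moment configurations that are filled far to the left and empty far to the right. On them, $b_x/p$ are the domino operators of Lam [14] with parameter $1/p$. The theorems of Secs. 4 and 5 of that paper state that

$$\Gamma(z)\Gamma(w)=\Gamma(w)\Gamma(z),\qquad \Gamma^\dagger(w)\Gamma(z)=\frac{\Gamma(z)\Gamma^\dagger(w)}{(1-zw)(1-qzw)}, \tag{11}$$

where the adjoint does not act on $w$.

Let $X_0=\{1,\dots,2\ell\}$. For a set $X$ of $2\ell$ positive sites, define

$$G_X(z_1,\dots,z_\ell)=\langle X|\Gamma(z_\ell)\cdots\Gamma(z_1)|X_0\rangle .$$

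Up to normalization, these are the domino polynomials of Lascoux, Leclerc and Thibon [13].

Within a sweep, $b_x$ acts before $b_{x+2}$. This gives a *blocking rule*: the $k$th particle from the right on a packed leg cannot move before sweep $k$. It has three consequences.

**Cauchy identity and hopping.—** Filling all sites $x\le0$ does not change $G_X$, because the added particles cannot move in $\ell$ sweeps. We may thus use Eq. (11), together with the fact that every $b_x^\dagger$ annihilates the packed state. It follows that $G_X$ is symmetric and that

$$\sum_{X\subset\mathbb Z_{>0}}G_X(z)G_X(w)=\Pi(z,w)\equiv\prod_{i,j}\frac1{(1-z_iw_j)(1-qz_iw_j)}. \tag{12}$$

The term linear in $w$ of Eq. (11) gives

$$\sum_Y\langle X|B^\dagger|Y\rangle\,G_Y=Z\,G_X,\qquad Z=(1+q)\sum_iz_i. \tag{13}$$

**Singlet property.—** Return to $2\ell$ particles. The vector $\Lambda_c|X_0\rangle$ is either zero or $|\{0,2,3,\dots,2\ell\}\rangle$. In the second case, the even leg holds $\ell+1$ packed particles, so site $0$ stays occupied through all $\ell$ sweeps. Since $\Lambda_c$ commutes with the sweeps, for positive $X$ we obtain

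$$\sum_Y\langle X|\Lambda_c|Y\rangle\,G_Y=0,\qquad c=0,1. \tag{14}$$

**Translations.—** In sweep $k$, only the $b_x$ with $x\ge2\ell+1-2k$ can act. Site $1$ ends up empty only if every sweep $k$ begins with $b_{2\ell+1-2k}$. This operator commutes with the remaining factors of the earlier sweeps, which involve only sites $x\ge2\ell+4-2k$.

We can therefore apply these $\ell$ operators first. They turn $|X_0\rangle$ into $z_1\cdots z_\ell|X_0+1\rangle$. The factors left over are exactly those that can act on $X_0+1$. Hence

$$G_{X+1}=z_1\cdots z_\ell\,G_X. \tag{15}$$

We use Eq. (15) to define $G_X$ as a Laurent polynomial for every set of $2\ell$ sites. Equations (13) and (14) then hold for all $X$.

### 4.2 Orthonormal dimer basis

The key observation is that $\Pi$ is also the Cauchy kernel of the Macdonald polynomials with parameters $(q,q^2)$. These give a basis $\varphi_m$ of symmetric Laurent polynomials with real coefficients, labelled by dimer configurations. The basis is orthonormal on the torus $|z_i|=1$ with weight

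$$\frac1{\ell!}\prod_{i\ne j}(1-z_i/z_j)(1-qz_i/z_j).$$

Shifting all $m_i$ by one multiplies $\varphi_m$ by $z_1\cdots z_\ell$. As detailed in Appendix A,

$$\Pi(z,w)=\sum_{m_\ell\ge1}\varphi_m(z)\varphi_m(w)\prod_i\frac{1-q^{m_i}}{1-q}, \tag{16}$$

$$Z\varphi_m=(1+q)\sum_i\prod_{j\ne i}\sqrt{v(m_i-m_j)}\ \varphi_{m+\hat e_i}. \tag{17}$$

We define the dressed dimer states by

$$|m\rangle\!\rangle=(1-q)^{\ell/2}\sum_X\langle\varphi_m,G_X\rangle\,|X\rangle. \tag{18}$$

**Orthonormality.—** Let $Q_x$ project onto configurations with no particle at sites $\le x$. Comparing Eqs. (12) and (16) degree by degree, and translating with Eq. (15), we find

$$\langle\!\langle m|Q_x|m'\rangle\!\rangle=\delta_{mm'}\prod_i(1-q^{m_i-x}),\qquad x<\min(m_\ell,m'_\ell). \tag{19}$$

Letting $x\to-\infty$ shows that the states (18) are normalizable and orthonormal. The map $U\varphi_m=|m\rangle\!\rangle$ is thus an isometry. At fixed $N$ the $\Lambda_c$ are bounded, so by Eq. (14) both annihilate the whole paired sector.

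**Dynamics.—** Equation (13) says that $B^\dagger U=UZ^\dagger$, and hence $U^\dagger BU=Z$.

For finitely many particles, $B$ is a normal operator. Indeed, $[b_x^\dagger,b_y]=0$ for $x\ne y$, and the remaining terms telescope:

$$[B^\dagger,B]=\sum_x\big[q+(1-q)n_{x+1}\big](n_x-n_{x+2})=0 .$$

The multiplication operator $Z$ is normal too. For every $f$ we therefore have

$$\|BUf\|=\|B^\dagger Uf\|=\|Z^\dagger f\|=\|Zf\|=\|U^\dagger BUf\|.$$

So $BUf$ lies in the range of $U$, and $BU=UZ$. We conclude that $HU=-tU(Z+Z^\dagger)$. With Eq. (17) and $v(d-1)=v(-d)$, this is Eq. (4), which proves Result 1.

For a single dimer, the construction gives

$$|m\rangle\!\rangle=\sqrt{1-q}\,\sum_{j\ge0}p^j\,|\{m-j,\,m+1+j\}\rangle. \tag{20}$$

The paired sector is not restricted to dilute or low-energy states. By Eq. (19), the left edge of $|m\rangle\!\rangle$ extends beyond $m_\ell$ only by a distance of order one, uniformly in $\ell$. By homogeneity, its center of mass equals that of the bare dimers. Dense dimer configurations thus give clouds of nonzero density. They also satisfy $\langle\!\langle m|H|m\rangle\!\rangle=0$, which is the infinite-temperature value of the energy.

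## 5 Pinning of the spin field

In this section we prove Results 2 and 3.

### 5.1 Reflection identity

We claim that in the states of Result 2, at every cut,

$$P(g_x=k)=\pi_0(k)+\pi_1(k-1),\qquad\pi_\delta\ge0,\qquad\pi_\delta(-k)=q^k\pi_\delta(k). \tag{21}$$

The last condition says that $\sum_k\pi_\delta(k)a^k$ is invariant under $a\to q/a$. Any polynomial in $a+q/a$ has this property.

**Paired states.—** Choose the tiling that has $x$ as a cut. The state is a singlet, so within each pattern it is a combination of link states. By Eq. (10), $\langle a^{g_x}\rangle$ is a polynomial in $a+q/a$. Equation (21) follows, with $\pi_1=0$.

**Ground state.—** The open ends break one of the two symmetries, so we use positivity instead. Conjugating by $e^{i\pi D/2}$ if needed, take $p>0$. We first show that $-H$ maps each link state to a nonnegative combination of link states.

By Eq. (9), a bulk term moves a spin past a spinless cell, inserts an arc, or contracts two consecutive spins. All three operations have the required property. For $c=0$ there are no other terms.

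For $c=1$ there is also the hop between sites $1$ and $3$. Writing $|n_1;\text{first cell}\rangle$, it acts as

$$|1;0\rangle\leftrightarrow|0;+\rangle\quad(\text{amplitude }p),\qquad|1;-\rangle\leftrightarrow|0;2\rangle\quad(\text{amplitude }1).$$

It preserves $g_3,g_5,\dots$, and $g_3\in\{0,1\}$ in all four states. A spin that it creates is an admissible unmatched spin, and removing an unmatched spin is also admissible. If it removes the left end of an arc, the partner becomes an unmatched spin, with weight $1$ or $p$. The newly uncovered cuts have height $g_3$, so we again have a link state. The right boundary is the mirror image.

The hopping matrix is nonnegative and irreducible at fixed $N$ and $M$. By the Perron–Frobenius theorem, the ground state is unique and is the normalized limit of $e^{-\beta H}|\{1,\dots,N\}\rangle$. This initial configuration is a link state for both tilings. The nonnegative combinations of link states form a finitely generated cone, which is closed, so the ground state belongs to it.

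Equation (10) now gives

$$\langle a^{g_x}\rangle=F_0(a+q/a)+aF_1(a+q/a),$$

where $F_0$ and $F_1$ are polynomials with nonnegative coefficients. This proves Eq. (21).

### 5.2 Dipole moment and height fluctuations

Combining the terms $k$ and $-k$ in Eq. (21), we obtain

$$\langle g_x\rangle=\sum_kk\tanh(\eta k)\,[\pi_0(k)+\pi_1(k)]+\sum_k\pi_1(k)\ \ge\ \tanh\eta\ P(g_x\ne0). \tag{22}$$

All $\langle g_x\rangle$ are thus nonnegative, and Eq. (2) gives $\sum_x\langle g_x\rangle=N/2$. With Eq. (3),

$$\frac N2\le\langle-D\rangle\le\frac N2\coth\eta .$$

Since $-D\ge N/2$ holds in every configuration and $\coth\eta-1=(J-W)^2/2JW$, Eq. (5) follows. The state (20) has $\langle|D+1|\rangle=2q/(1-q)$, which saturates the bound.

In the paired sector $\pi_1=0$, and we get the exact sum rule

$$\sum_x\big\langle g_x\tanh(\eta g_x)\big\rangle=\frac N2 .$$

This is a lattice counterpart, valid at all energies, of the continuum identification of $D$ with the number of pairs in Ref. [2].

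For the tails, Eq. (21) gives $P(g_x\le-k)\le q^kP(g_x\ge k)$. The constraint $g_x+g_{x+1}\le1$ then couples the two tilings:

$$P(g_x\ge k+1)\le P(g_{x+1}\le-k)\le q^kP(g_{x+1}\ge k).$$

Induction on $k$ proves the first two bounds in Eq. (6). They imply

$$\langle g_x^2\rangle\le1+4\sum_{k\ge1}k\,e^{-\eta k(k+1)}\le1+2\sum_{k\ge1}\int_{k(k-1)}^{k(k+1)}e^{-\eta u}\,du=1+\frac2\eta .$$

The third bound follows from $(M_x-M_y)^2\le(g_x^2+g_y^2)/2$. This completes the proof of Result 2.

### 5.3 Dynamics of defects

We now apply the quench of Ref. [2] to a paired state $\psi$. Fix the tiling that has $x$ as a cut. The total $U_{|p|}(sl_2)$ spin $S$ is conserved.

We use two standard facts [19]. Spins obey the usual fusion rules. In a singlet formed from two spins $S$, the first has weight $\nu\in\{-2S,-2S+2,\dots,2S\}$ with probability proportional to $q^{-\nu/2}$.

Let $\chi$ be a normalized state of spin $S$ and weight $\pm1$. In each pattern, append an auxiliary spin $S$ to the right of the word, and couple it to the multiplet of $\chi$ to form a singlet. Equation (10) gives $\langle q^{g_x}\rangle=1$ in any singlet. Measuring the auxiliary weight returns $\chi$ with probability at least $(1-q)q^{S+1/2}$. Therefore

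$$\|q^{g_x/2}\chi\|^2\le\frac{q^{-S-1/2}}{1-q}. \tag{23}$$

Next write $\psi=\sum_r\psi_r$, where the cells to the left of the one containing $j$ carry spin $r/2$. Each $\psi_r$ is a singlet. Given $r$, these cells have weight $r$ with probability at least $1-q$. Equation (6) then gives

$$\|\psi_r\|^2\le\frac{q^{r(r-1)/2}}{1-q}.$$

In $\psi_r$, the cells to the right of the one containing $j$ carry spin at most $(r+1)/2$. The operator $\sigma_j^\pm$ changes only the middle cell. Hence $\sigma_j^\pm\psi_r$ contains only half-odd spins $S\le r+1/2$, and this stays true at all times.

We apply Eq. (23), with the Cauchy–Schwarz inequality in $S$ and the triangle inequality in $r$:

$$\big\|q^{g_x/2}e^{-iH\tau}\sigma_j^\pm\psi\big\|\le C\equiv(1-q)^{-3/2}\sum_{r\ge0}q^{(r^2-3r-2)/4}.$$

The weight of $g_x\le-k$ is thus at most $C^2q^k$ at every cut. Since $g_x>k$ implies $g_{x+1}\le-k$, Result 3 follows.

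## 6 Stability against the Ising interaction

The $V$ term breaks both symmetries. We prove Result 4 by a space-time Peierls argument [21]. Because the dimers have no gap, we control them by operator norms rather than by an expansion.

**Box representation.—** Take $p>0$ as before, and set $\epsilon=|J-W|$ and $V_\pm=\max(\pm V,0)$. The $K=L-N$ holes divide the chain into boxes $k=0,\dots,K$, holding $N_k$ particles each. Up to a constant, $-H$ equals

$$T=t\sum_k(A_k^\dagger A_{k+1}+\mathrm{H.c.})+\epsilon\sum_kC_k+\sum_ku_k\,\mathbf 1[N_k>0].$$

Here $A_k^\dagger$ adds two particles to box $k$ with amplitude one, as in the phase model [22]. The operator $C_k$ moves one particle between boxes $k-1$ and $k+1$ if box $k$ is empty, so $\|C_k\|\le2$. Counting domain walls gives $u_k=4V$, except that $u_0=u_K=2V$.

We keep $K$ fixed and let the particle number $N'$ vary. Let $\mathcal E(N')$ be the largest eigenvalue of $T$ at $M=0$. Adding or removing two particles in one box does not change $M$.

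**Cost of removing pairs.—** For even $N'\le K$, we claim that

$$\mathcal E(N'+2)-\mathcal E(N')\ge\frac t3-4V_--3\epsilon. \tag{24}$$

Let $\psi\ge0$ be the normalized eigenvector for $\mathcal E(N')$, and let $R_k=1-A_k^\dagger A_k=\mathbf 1[N_k\le1]$. At most $K/2$ boxes hold two or more particles. Some $k$ therefore satisfies $\langle R_k+R_{k+1}\rangle\ge1$. The trial vector $\Phi=(A_k^\dagger+A_{k+1}^\dagger)\psi$ then has $2\le\|\Phi\|^2\le3$, and

$$\langle\Phi|T-\mathcal E(N')|\Phi\rangle=\langle\Phi|[T,A_k^\dagger+A_{k+1}^\dagger]|\psi\rangle .$$

We bound the three parts of the commutator, using that $\Phi$ and $\psi$ are nonnegative.

- The commutator of the pair hopping with $A_k^\dagger$ is $t(A_{k-1}^\dagger+A_{k+1}^\dagger)R_k$, with absent boxes omitted. Since $A_kA_k^\dagger=1$, this part contributes at least $t\langle R_k+R_{k+1}\rangle\ge t$.
- The commutator of the diagonal term with $A_k^\dagger$ is entrywise at least $-4V_-A_k^\dagger$. This part contributes at least $-4V_-\|\Phi\|^2$.
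- For $j\ne k$, $[C_j,A_k^\dagger]$ is entrywise nonnegative, while $[C_k,A_k^\dagger]=-A_k^\dagger C_k$. This part contributes at least $-4\epsilon\|\Phi\|$.

Dividing by $\|\Phi\|^2$ proves Eq. (24).

**Weight of a loop.—** Let $X$ be an $N$-particle configuration with all $N_k$ even. Expand $\langle X|e^{2\beta T}|X\rangle$ in histories on $[-\beta,\beta]$. All weights are positive. As $\beta\to\infty$, the configuration at time zero is distributed as in the ground state $\Omega$.

Each $\epsilon$-hop flips the parities of two boxes. The time intervals during which boxes are odd, joined by these hops, form closed loops. Fix a loop $\gamma$ with $r$ hops and total time length $|\gamma|$. In each history that contains $\gamma$, delete one particle from the boxes along $\gamma$.

Between the hops of $\gamma$, what remains is a valid history of $T$. It has $N-\nu(\tau)$ particles, where $\nu(\tau)$ is the even number of strands of $\gamma$ at time $\tau$. At each hop of $\gamma$, the remainder changes by one of two fixed shifts of pairs, according to the direction of the hop. Their sum has norm at most $2$ and preserves $M=0$.

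The original history can be recovered from the remainder, $\gamma$ and these directions. Its diagonal weight exceeds that of the remainder by at most $e^{4V_+|\gamma|}$.

We now sum over all remainders. Between the first and last hops of $\gamma$, we bound each propagator by its norm. Equation (24) and $\int\nu\,d\tau=|\gamma|$ then bound the probability density of $\gamma$ by

$$(2\epsilon)^re^{-\Delta|\gamma|}\ \frac{\|e^{(\beta-\tau_+)\tilde T}X\|\,\|e^{(\beta+\tau_-)\tilde T}X\|}{\langle X|e^{2\beta\tilde T}|X\rangle}. \tag{25}$$

Here $\tilde T=T-\mathcal E(N)$, and $\tau_-$ and $\tau_+$ are the first and last hop times. The fraction is at most $\langle X|\Omega\rangle^{-2}$ and tends to one as $\beta\to\infty$. By dominated convergence, we may drop it in the convergent sum below.

**Sum over loops.—** Suppose a hole has an odd number of particles on its left at time zero. Then some loop crosses time zero on both sides of it. The number $r$ of hops in a loop is even, and its width is at most $r$ boxes. There are thus at most $r$ choices for a crossing on the left.

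Follow the loop forward in time from that crossing. Each hop has two spatial directions. The first hop time integrates to at most $1/\Delta$, and each later one to at most $2/\Delta$. The probability is therefore at most

$$\sum_{r=2,4,\dots}r\,2^r(2\epsilon)^r\,\frac{2^{r-1}}{\Delta^r}=\frac{\kappa^2}{(1-\kappa^2)^2}.$$

Summing over the $K$ holes and using Eq. (3) proves Result 4.

## 7 Outlook

At $V=0$, the dipole constraint proposed in Ref. [2] does not need the spin gap for protection. It is enforced by two conserved singlet conditions, which hold in a sector of dressed dimers that extends to the middle of the spectrum. The bare dipole moment departs from its dimer value by at most $N(J-W)^2/4JW$ on average. At $W/J=0.92$, for example, this is less than $1.8\times10^{-3}$ per particle. Since $D$ and $g_x$ are diagonal, Eqs. (5) and (6) can be tested on site-resolved snapshots without fitting parameters.

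Several questions remain open. Pinning is proved for all $W>0$ at $V=0$, but positivity of the parity string is proved only in the ranges stated in Sec. 2.2. The region of Result 4 is small: it requires $|V|\lesssim J/12$, and so misses the value $V=0.1J$ simulated in Ref. [2]. We have not proved a spin gap or derived the mass of a defect. A basis like Eq. (18) for the sector with one unpaired particle would be a natural route to that mass.

## Appendix A: Details on the Macdonald polynomials

Let $P_\lambda(z_1,\dots,z_\ell)$ be the monic Macdonald polynomials with parameters $(q,q^2)$, and set $m_i=\lambda_i+2(\ell-i)+1$. Partitions with at most $\ell$ parts correspond to dimer configurations with $m_\ell\ge1$. The rule $P_{\lambda+(1,\dots,1)}=z_1\cdots z_\ell P_\lambda$ extends the definition to all $m$.

We use three results from Chapter VI of Ref. [20], specialized to these parameters.

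**Norms (Sec. 9).—** The $P_\lambda$ are orthogonal for the weight of our Sec. 4.2, with squared norms

$$\mathcal N_m=\prod_{i<j}f(m_i-m_j),\qquad f(d)=\frac{1-q^{d+1}}{1-q^{d-1}} .$$

**Cauchy identity (Secs. 4, 6 and 9).—** We have

$$\Pi(z,w)=\sum_\lambda c_\lambda P_\lambda(z)P_\lambda(w),\qquad c_\lambda\,\mathcal N_m=\prod_i\frac{1-q^{m_i}}{1-q}.$$

**Pieri rule (Sec. 6).—** We have

$$\Big(\sum_iz_i\Big)P_\lambda=\sum_i\prod_{j<i}v(m_i-m_j)\,P_{\lambda+\hat e_i}.$$

Set $\varphi_m=P_\lambda/\sqrt{\mathcal N_m}$. The Cauchy identity becomes Eq. (16). Since $f(d+1)/f(d)=v(d)=v(-d-1)$, every allowed move satisfies

$$\frac{\mathcal N_{m+\hat e_i}}{\mathcal N_m}=\frac{\prod_{j>i}v(m_i-m_j)}{\prod_{j<i}v(m_i-m_j)} .$$

The Pieri rule then becomes Eq. (17).
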